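\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\title[K-stability of blowups and Cayley hypersurfaces]{On the K-stability of blowups and Cayley hypersurfaces of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\divi}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

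\begin{abstract}
Two Fano manifolds are naturally attached to a complete intersection of hypersurfaces of one small degree $d$: the blowup along it, and its Cayley hypersurface, also called its Fano host. We solve the Calabi problem for the general members of both series, in every dimension and codimension: a K\"ahler--Einstein metric exists if and only if $d\geq 2$. For $d\geq 2$ we show that every smooth diagonal member is K-stable. In particular, the blowup of $\pr^n$ along any smooth intersection of two quadrics is K-stable. The proof rests on a criterion for the K-stability of hyperplane arrangements pulled back to any manifold over $\pr^n$ on which a Borel subgroup acts.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

Fix integers $m\geq 0$, $d\geq 1$ and $2\leq k\leq n$, and put $N:=n+m+1$. Take forms $g_1,\dots,g_m,f_0,\dots,f_{k-1}$ of degree $d$ in $x_1,\dots,x_N$ such that
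\[
Q:=\{g_1=\dots=g_m=0\}\subset\pr^{N-1},\qquad
Y:=\{f_0=\dots=f_{k-1}=0\}\subset Q
\]
are smooth, of dimensions $n$ and $n-k$. The basic case is $m=0$, where $Q=\pr^n$. These data give two smooth projective varieties $X$:
\begin{description}
\item[(B)] $X$ is the blowup of $Q$ along $Y$.
\item[(C)] $X$ is the \emph{Cayley hypersurface}
$\{\sum_{j=0}^{k-1}y_jf_j=0\}\subset\pr^{k-1}\times Q$.
\end{description}
They coincide when $k=2$. Both lie in $\pr^{k-1}\times Q$, and the projection to $\pr^{k-1}$ has fibers of positive dimension. The anticanonical bundles are $\sO_X(k-1,N-(m+k-1)d)$ and $\sO_X(k-1,N-(m+1)d)$ respectively. So $X$ is a Fano manifold exactly when
\begin{equation}\label{fano_eqn}
N>(m+k-1)d\ \text{ for type (B)},\qquad N>(m+1)d\ \text{ for type (C)}.
\end{equation}
Type (C) is the standard example of a \emph{Fano host} of $Y$ \cite{KKLL}.

The \emph{Calabi problem} for a family of Fano manifolds asks whether its general member has a K\"ahler--Einstein metric, or equivalently \cite{CDS, Tian} whether it is K-polystable. It is solved for threefolds in \cite{book}. Much less is known in higher dimensions. For complete intersections themselves, it was solved only recently, after earlier work on diagonal equations \cite{AGP}:

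\begin{thm}[{\cite[Theorem 1.3]{CDG}}]\label{CDG_thm}
A general Fano complete intersection in a projective space is K-polystable. It is K-stable unless it is a projective space or a quadric.
\end{thm}

The proof of Theorem \ref{CDG_thm} uses cyclic covers whose branch divisors are proportional to the anticanonical class. This proportionality is lost for the manifolds $X$ above, whose Picard rank is at least $2$. For $d\geq 2$, the known cases are of small dimension. The only surface is the quintic del Pezzo surface. The threefolds form the Mori--Mukai families 2.4, 2.7 and 2.25, whose smooth members are K-stable \cite{book, CDF}. Some hypersurfaces of bidegree $(1,d)$ with a large torus action are treated in \cite{Cable}, and blowups along linear subspaces, which tend to be unstable, are studied in \cite{CDP}.

In this article we solve the Calabi problem for both series. We call $X$ \emph{diagonal} if all $g_i$ and $f_j$ are linear combinations of $x_1^d,\dots,x_N^d$.

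\begin{thm}[Main Theorem]\label{mainthm}
Let $X$ be a Fano manifold of type {\rm (B)} or {\rm (C)}.
\begin{enumerate}
\item\label{main1} If $d=1$, then $X$ is not K-semistable.
\item\label{main2} If $d\geq 2$ and $X$ is diagonal, then $X$ is K-stable.
\item\label{main3} If $d\geq 2$ and the forms $g_i$, $f_j$ are general, then $X$ is K-stable.
\end{enumerate}
Hence a general $X$ admits a K\"ahler--Einstein metric if and only if $d\geq 2$.
\end{thm}

Two quadrics with smooth intersection of codimension $2$ can be diagonalized simultaneously \cite[Proposition 2.1]{Reid}. This gives a statement without any generality assumption.

\begin{corollary}\label{quadric_cor}
For every $n\geq 2$, the blowup of $\pr^n$ along any smooth complete intersection of two quadrics is K-stable.
\end{corollary}

\begin{remark}\label{main_rmk}
\begin{enumerate}
\item For $m=0$, type (C) shows that a general hypersurface of bidegree $(1,d)$ in $\pr^a\times\pr^n$ is K-stable whenever $1\leq a<n$ and $2\leq d\leq n$.
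\item Apart from Corollary \ref{quadric_cor}, we do not prove that \emph{every} smooth member is K-stable. Our method also does not treat equations of unequal degrees.
\end{enumerate}
\end{remark}

A diagonal $X$ is a Kummer cover of the corresponding manifold $M$ with $d=1$, branched along pullbacks of hyperplanes. Such quotients were used for diagonal complete intersections in \cite{AGP, Zhuang}. There the quotient is $\pr^n$, and the K-stability of hyperplane arrangements on $\pr^n$ is completely understood by \cite{hyperplane}. Our quotient $M$ is itself K-unstable. However, a Borel subgroup of $\PGL(n+1)$ acts on it. A valuation on $M$ filters the space of linear forms, and some maximal torus of the Borel subgroup splits this filtration. We can then replace the branch divisor by a torus invariant boundary, which depends on the valuation and has vanishing Futaki invariant. This yields a necessary and sufficient criterion (Theorem \ref{criterion_thm}), extending that of \cite{hyperplane} to all Borel equivariant manifolds over $\pr^n$. We check it for our two quotients in \S\ref{linear_section} and \S\ref{proof_section}.

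All varieties are defined over $\C$. A \emph{divisorial valuation} is a positive integer multiple of $\ord_F$, for a prime divisor $F$ over the variety.

\section{Preliminaries}\label{prelim_section}

\subsection{Valuative criteria}\label{K_section}

Let $(X,\Delta)$ be a projective pair and $L$ an ample $\Q$-divisor. We write $A_{X,\Delta}$ for the log discrepancy. For a prime divisor $F$ on a resolution $\sigma\colon X'\to X$, put
\[
S_L(\ord_F):=\frac{1}{\vol(L)}\int_0^\infty\vol(\sigma^*L-tF)\,dt.
\]
We extend $A_{X,\Delta}$ and $S_L$ homogeneously, with value $0$ on the trivial valuation. A basis of a filtered vector space is \emph{compatible} with the filtration if each step is spanned by a subset of the basis. By \cite{BJ},
\begin{equation}\label{S_eqn}
S_L(v)=\lim_{l\to\infty}\frac{1}{l\cdot h^0(X,lL)}\sum_i v(s_i),
\end{equation}
where $l$ is sufficiently divisible and $\{s_i\}$ is a basis of $H^0(X,lL)$ compatible with the filtration by $v$.

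\begin{definition}[{\cite{vst, Li, hyperplane, BX}}]\label{K_dfn}
Let $(X,\Delta)$ be a log Fano pair, i.e., it is klt, $\Delta\geq 0$, and $L:=-(K_X+\Delta)$ is ample. Put $\beta_{X,\Delta}:=A_{X,\Delta}-S_L$.
\begin{enumerate}
\item The pair is \emph{K-semistable} (resp.\ \emph{K-stable}) if $\beta_{X,\Delta}(v)\geq 0$ (resp.\ $>0$) for all divisorial valuations $v$.
\item A one-parameter subgroup of $\Aut(X,\Delta)$ induces the valuation which sends a sum of nonzero eigenfunctions of distinct weights to the least of these weights. Such a valuation is \emph{of product type}.
\item The pair is \emph{K-polystable} if it is K-semistable and every divisorial $v$ with $\beta_{X,\Delta}(v)=0$ is of product type.
\end{enumerate}
\end{definition}

The Futaki character of a K-semistable pair vanishes, so $\beta_{X,\Delta}$ is then zero on all valuations of product type. We will use the following results.

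\begin{thm}\label{known_thm}
Let $(X,\Delta)$ be a log Fano pair.
\begin{enumerate}
\item\label{known1} \cite{LWX, Zhuang}
Let a torus $T$ act on $(X,\Delta)$. If $\beta_{X,\Delta}(v)\geq 0$ for all $T$-invariant divisorial $v$, then the pair is K-semistable. If, among these $v$, equality holds only for valuations of product type, then the pair is K-polystable.
\item\label{known2} \cite{LZ, Zhuang}
Let $\phi\colon X'\to X$ be a finite Galois morphism with $X'$ normal and $K_{X'}=\phi^*(K_X+\Delta)$. If $(X,\Delta)$ is K-polystable, then so is $X'$.
\item\label{known3} \cite{BL, LXZ}
K-stability is a Zariski open condition in smooth families of Fano manifolds.
\end{enumerate}
\end{thm}

\subsection{Borel models}\label{borel_section}

Let $V:=H^0(\pr^n,\sO(1))$. Fix a complete flag
\[
0=V_0\subset V_1\subset\dots\subset V_{n+1}=V,
\]
and let $B\subset\Aut(\pr^n)$ be its stabilizer. A basis $z_0,\dots,z_n$ of $V$ is \emph{adapted} if $z_j\in V_{j+1}\setminus V_j$ for all $j$. Its diagonal torus $T\simeq\G_m^n$ is contained in $B$.

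\begin{definition}\label{borel_dfn}
A \emph{Borel model} is a smooth projective variety $M$ with an action of $B$, together with a surjective $B$-equivariant morphism $\pi\colon M\to\pr^n$. We put $H:=\pi^*\sO(1)$. For $\ell\in V\setminus\{0\}$ and a valuation $v$ on $M$, we put $H_\ell:=\pi^*\{\ell=0\}$ and $v(\ell):=v(H_\ell)$.
\end{definition}

Fix an adapted basis. The divisors $H_{z_j}$ have no common point. Hence every valuation $v$ satisfies
\begin{equation}\label{min_eqn}
\min_j v(z_j)=0.
\end{equation}
The preimage of the open $T$-orbit in $\pr^n$ is $T\times M_0$, where $M_0:=\pi^{-1}(1:\dots:1)$ is smooth, projective and irreducible. Thus $\C(M)=\C(M_0)(u_1,\dots,u_n)$ with $u_j:=z_j/z_0$. For a valuation $\mu$ on $\C(M_0)$ and $\xi\in\Z^n$, define a valuation on $\C(M)$ by
\[
v_{\mu,\xi}\Bigl(\sum_{\chi\in\Z^n}\varphi_\chi u^\chi\Bigr)
:=\min_\chi\bigl(\mu(\varphi_\chi)+\langle\chi,\xi\rangle\bigr),
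\qquad\varphi_\chi\in\C(M_0).
\]
Every $T$-invariant divisorial valuation $v$ has this form, because a $T$-stable subspace of $\C(M_0)[u_1^{\pm1},\dots,u_n^{\pm1}]$ is graded. Here $\xi_j=v(z_j)-v(z_0)$, and $\mu$ is trivial or divisorial by \cite[Lemma 4.1]{BHJ}.

\begin{definition}\label{horizontal_dfn}
A $T$-invariant divisorial valuation $v$ is \emph{horizontal} if $v(z_j)=0$ for all $j$. For $v=v_{\mu,\xi}$ we put $\bar v:=v_{\mu,0}$. By \eqref{min_eqn}, $\bar v$ is trivial or horizontal.

For $\emptyset\neq J\subsetneq\{0,\dots,n\}$, let $v_J$ be the divisorial valuation $v_{\mu,\xi}$ with $\mu$ trivial, $v_J(z_j)=1$ for $j\in J$, and $v_J(z_j)=0$ for $j\notin J$.
\end{definition}

\section{An inequality for adapted bases}\label{torus_section}

Throughout \S\ref{torus_section} and \S\ref{criterion_section}, $M$ is a Borel model and $\gamma\geq 0$ is a rational number such that
\[
L:=-K_M-\gamma H
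\]
is ample. We put
\[
\beta_L:=A_M-S_L,\qquad \alpha_j:=\beta_L(v_{\{j\}})\quad(0\leq j\leq n).
\]
The numbers $\alpha_j$ do not depend on the adapted basis. Indeed, $B$ acts transitively on adapted bases up to scaling, and it preserves $K_M$ and $H$.

Our aim in this section is the next statement.

\begin{thm}\label{torus_thm}
Fix an adapted basis $z_0,\dots,z_n$.
\begin{enumerate}
\item\label{torus1}
Assume that $\alpha_j\geq 0$ for all $j$, and that $\beta_L\geq 0$ on horizontal valuations. Then every divisorial valuation $v$ on $M$ satisfies
\[
\beta_L(v)\geq\sum_{j=0}^n\alpha_j\,v(z_j).
\]
\item\label{torus2}
Assume that $\alpha_j>0$ for all $j$, and that $\beta_L>0$ on horizontal valuations. Then $\beta_L(v)>0$ for every divisorial valuation $v$ on $M$.
\end{enumerate}
\end{thm}

We need a form of Li's formula for twists of valuations \cite{LiG}. We include a proof, since the relevant boundary is not yet known to be klt.

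\begin{lemma}\label{twist_lem}
The $\alpha_j$ are rational and $\sum_j\alpha_j=\gamma$. Every $T$-invariant divisorial valuation $v$ satisfies
\[
\beta_L(v)=\beta_L(\bar v)+\sum_{j=0}^n\alpha_j\,v(z_j).
\]
\end{lemma}

\begin{proof}
Take a nonzero rational top form $\omega_0$ on $M_0$, and put
\[
\omega:=\omega_0\wedge\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_n}{u_n},
\qquad D:=-\divi(\omega)-\gamma H_{z_0}\sim_\Q L.
\]
Both are $T$-invariant. Write $v=v_{\mu,\xi}$.

The number $A_M(v)+v(\divi(\omega))$ does not depend on the birational model $M$. Suppose that $\mu=e\cdot\ord_G$, with $G$ on a smooth model $M_0'$ of $M_0$. On the product of $M_0'$ with a smooth complete toric variety, $v$ is monomial with respect to $G$ and the toric boundary. Since $\omega$ has simple poles along the toric boundary, the number equals $e(1+\ord_G\omega_0)$. If $\mu$ is trivial, it equals $0$. In both cases it depends only on $\mu$, and we denote it by $\kappa(\mu)$.

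For sufficiently divisible $l$, the space $H^0(M,lD)\subset\C(M)$ is the sum of its intersections with the spaces $\C(M_0)u^\chi$. So it has a basis $\{\varphi_iu^{\chi_i}\}$ which is compatible with $v_{\mu,\xi}$ for all $\xi$ at once. The section $\varphi_iu^{\chi_i}$ has order
$\mu(\varphi_i)+\langle\chi_i,\xi\rangle+l\,v(D)$. By equivariant Riemann--Roch, the average of the $\chi_i/l$ converges to some $b\in\Q^n$, which does not depend on $v$. Hence \eqref{S_eqn} gives
\[
S_L(v)=\sigma(\mu)+\langle b,\xi\rangle+v(D),
\]
where $\sigma(\mu)$ depends only on $\mu$. It follows that
\[
\beta_L(v)=\kappa(\mu)-\sigma(\mu)+\gamma\,v(z_0)-\sum_{j=1}^nb_j\bigl(v(z_j)-v(z_0)\bigr).
\]
Applying this to $\bar v$ gives $\kappa(\mu)-\sigma(\mu)=\beta_L(\bar v)$. Applying it to the $v_{\{j\}}$ gives $\alpha_0=\gamma+\sum_jb_j$, and $\alpha_j=-b_j$ for $j\geq 1$. All assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus_thm}]
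Put $\Theta:=\sum_j\alpha_jH_{z_j}$. It is an effective $T$-invariant $\Q$-divisor with $-(K_M+\Theta)\sim_\Q L$.

\medskip
\noindent\underline{\textbf{Step 1}}\\
By Lemma \ref{twist_lem}, every $T$-invariant divisorial $v$ satisfies
\begin{equation}\label{theta_eqn}
A_{M,\Theta}(v)-S_L(v)=\beta_L(\bar v)\geq 0.
\end{equation}
In particular $A_{M,\Theta}(v)>0$. Looking at a $T$-equivariant log resolution, we see that $(M,\Theta)$ is klt, hence log Fano. It is K-semistable by Theorem \ref{known_thm} \eqref{known1}. This is assertion \eqref{torus1}.

\medskip
\noindent\underline{\textbf{Step 2}}\\
Now assume the hypotheses of \eqref{torus2}. Equality in \eqref{theta_eqn} forces $\bar v$ to be trivial, and then $v$ is induced by a one-parameter subgroup of $T$. So $(M,\Theta)$ is K-polystable by Theorem \ref{known_thm} \eqref{known1}.

Let $G$ be the identity component of $\Aut(M,\Theta)$, a linear algebraic group. Since all $\alpha_j$ are positive, $G$ preserves each $H_{z_j}$. Thus each $u_j$ is an eigenfunction of $G$. The eigenvalues define a homomorphism $G\to\G_m^n$ whose restriction to $T$ is an isomorphism. Let $G'$ be its kernel.

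Suppose that $\beta_L(v)\leq 0$ for some divisorial $v$. By \eqref{torus1}, we have $v(z_j)=0$ for all $j$, and $\beta_{M,\Theta}(v)=0$. So $v$ is induced by a nontrivial one-parameter subgroup of $G$. This subgroup lies in $G'$, because $v(u_j)=0$ for all $j$. Therefore $G$ has rank greater than $n$, and a maximal torus of $G$ containing $T$ meets $G'$ in positive dimension.

Take a nontrivial one-parameter subgroup of this intersection, and let $w$ be the valuation it induces. Then $w$ is $T$-invariant and $w(u_j)=0$ for all $j$, so $w$ is horizontal. As $w$ is of product type, $\beta_L(w)=\beta_{M,\Theta}(w)=0$. This contradicts the hypothesis.
\end{proof}

\section{Hyperplane arrangements on Borel models}\label{criterion_section}

Take $\ell_1,\dots,\ell_N\in V\setminus\{0\}$ and positive rational numbers $c_1,\dots,c_N$ with sum $\gamma$. Put $\Delta:=\sum_ic_iH_{\ell_i}$, so that $-(K_M+\Delta)\sim_\Q L$. For a subspace $\Lambda\subset V$, put
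\[
c(\Lambda):=\sum_{\ell_i\in\Lambda}c_i,\qquad
\alpha(\Lambda):=\sum_{j=0}^n\alpha_j\dim\frac{\Lambda\cap V_{j+1}}{\Lambda\cap V_j}.
\]

\begin{thm}\label{criterion_thm}
The pair $(M,\Delta)$ is a K-semistable $($resp.\ K-stable$)$ log Fano pair if and only if the following two conditions hold:
\begin{enumerate}
\item\label{crit1} $\beta_L(v)\geq 0$ $($resp.\ $>0)$ for every divisorial valuation $v$ on $M$;
\item\label{crit2} $c(\Lambda)\leq\alpha(\Lambda)$ $($resp.\ $c(\Lambda)<\alpha(\Lambda))$ for every subspace $0\neq\Lambda\subsetneq V$.
\end{enumerate}
\end{thm}

Condition \eqref{crit1} involves only $M$ and $\gamma$, so the position of the hyperplanes enters only through \eqref{crit2}. For $M=\pr^n$ we have $\alpha_j=\gamma/(n+1)$, and \eqref{crit2} is the condition found in \cite{hyperplane}.

\begin{proof}
Let $v$ be a divisorial valuation. For $t>0$, put
\[
V^t:=\{\ell\in V\setminus\{0\}\mid v(\ell)\geq t\}\cup\{0\}.
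\]
This is a proper subspace of $V$ by \eqref{min_eqn}. Any two filtrations of a finite dimensional space have a common compatible basis (see \cite[Lemma 3.1]{AZ}). So there is an adapted basis $z_0,\dots,z_n$ compatible with $\{V^t\}$. For such a basis, $\alpha(V^t)$ is the sum of the $\alpha_j$ with $v(z_j)\geq t$. Hence
\[
\sum_j\alpha_jv(z_j)=\int_0^\infty\alpha(V^t)\,dt,\qquad
v(\Delta)=\int_0^\infty c(V^t)\,dt,
\]
and we obtain
\begin{equation}\label{split_eqn}
A_{M,\Delta}(v)-S_L(v)=\Bigl(\beta_L(v)-\sum_j\alpha_jv(z_j)\Bigr)
+\int_0^\infty\bigl(\alpha(V^t)-c(V^t)\bigr)dt.
\end{equation}

Assume the weak forms of \eqref{crit1} and \eqref{crit2}. Condition \eqref{crit1} gives the hypotheses of Theorem \ref{torus_thm} \eqref{torus1} for every adapted basis. So both terms on the right of \eqref{split_eqn} are nonnegative. Thus $(M,\Delta)$ is klt and K-semistable.

Assume the strict forms. If $V^t\neq 0$ for some $t>0$, then the integral in \eqref{split_eqn} is positive. Otherwise $v(\Delta)=0$, and $\beta_{M,\Delta}(v)=\beta_L(v)>0$. So the pair is K-stable.

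Conversely, \eqref{crit1} is necessary because $\beta_L\geq\beta_{M,\Delta}$. Given $0\neq\Lambda\subsetneq V$, choose an adapted basis and a set $J$ such that the $z_j$ with $j\in J$ span $\Lambda$. For $v=v_J$ we have $V^t=\Lambda$ if $0<t\leq 1$, and $V^t=0$ if $t>1$. By Lemma \ref{twist_lem} and \eqref{split_eqn}, $\beta_{M,\Delta}(v_J)=\alpha(\Lambda)-c(\Lambda)$. So \eqref{crit2} is necessary.
\end{proof}

\section{On the two models of degree one}\label{linear_section}

Let $2\leq k\leq n$ and $W:=V_k=\langle z_0,\dots,z_{k-1}\rangle$. Consider the following varieties $M$:
\begin{description}
\item[(B)] the blowup of $\pr^n$ along $\{z_0=\dots=z_{k-1}=0\}$, with exceptional divisor $E$;
\item[(C)] the hypersurface $\{\sum_{j<k}y_jz_j=0\}\subset\pr^{k-1}\times\pr^n$.
\end{description}
The stabilizer of $W$ in $\Aut(\pr^n)$ acts on $M$; in case (C) it acts on the $y_j$ by the representation dual to $W$. So both are Borel models. Permutations of $z_0,\dots,z_{k-1}$ and of $z_k,\dots,z_n$ also act on $M$. Hence
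\[
\alpha_0=\dots=\alpha_{k-1}=:a,\qquad \alpha_k=\dots=\alpha_n=:a',
\]
and Lemma \ref{twist_lem} gives
\begin{equation}\label{sum_eqn}
ka+(n+1-k)a'=\gamma.
\end{equation}

\begin{thm}\label{linear_thm}
Let $M$ be of type {\rm (B)} or {\rm (C)}, and let $\gamma\geq 0$ be a rational number such that $L=-K_M-\gamma H$ is ample.
\begin{enumerate}
\item\label{linear1} We have $a<\gamma/(n+1)<a'$.
\item\label{linear2} If $\gamma\geq(n+1)/2$, then $a>0$, and $\beta_L(v)>0$ for every divisorial valuation $v$ on $M$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{sum_eqn}, the two inequalities in \eqref{linear1} are equivalent. For \eqref{linear2}, by Theorem \ref{torus_thm} \eqref{torus2}, it is enough to show that $a>0$ and that $\beta_L>0$ on horizontal valuations. Put $h:=n+1-\gamma$.

\medskip
\noindent\underline{\textbf{Step 1}}\\
Let $M$ be of type (B). Then $M$ is toric and $M_0$ is a point, so there are no horizontal valuations. We have $L=hH-(k-1)E$ with $h>k-1$. Its polytope is
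\[
\Bigl\{(t_0,\dots,t_n)\in\R_{\geq 0}^{n+1}\ \Big|\ \sum_jt_j=h,\ \ s:=\sum_{j<k}t_j\geq k-1\Bigr\}.
\]
Write $\langle\,\cdot\,\rangle$ for the average over this polytope. The valuation $v_{\{j\}}$ is the order along the strict transform of $\{z_j=0\}$. The monomial basis shows that $S_L(v_{\{j\}})=\langle t_j\rangle$. So $a=1-\langle s\rangle/k$.

The density of $s$ on $[k-1,h]$ is proportional to $s^{k-1}(h-s)^{n-k}$. The same density on $[0,h]$ has mean $kh/(n+1)$. Since $k-1>0$, we get $\langle s\rangle>kh/(n+1)$, that is, $a<\gamma/(n+1)$.

Now assume that $h\leq(n+1)/2$. Put $t:=s-k+1$ and $g:=h-k+1>0$, so that $a=(1-\langle t\rangle)/k$. The function $t\,s^{k-1}(h-s)^{n-k+1}$ vanishes at both ends of $[k-1,h]$. Integrating its derivative, we get
\begin{align*}
(n-k+1)\langle t\rangle
&=\Bigl\langle(g-t)\Bigl(1+\frac{(k-1)t}{s}\Bigr)\Bigr\rangle\\
&\leq\langle(g-t)(1+t)\rangle=g+(g-1)\langle t\rangle-\langle t^2\rangle.
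\end{align*}
Suppose that $\langle t\rangle\geq 1$. Then $g\leq g\langle t\rangle$ and $\langle t^2\rangle\geq\langle t\rangle^2\geq\langle t\rangle$. We obtain
\[
n-k+1\leq 2g-2=2h-2k\leq n+1-2k,
\]
which is absurd. Thus $a>0$.

\medskip
\noindent\underline{\textbf{Step 2}}\\
From now on, let $M$ be of type (C). Here $L=\sO_M(k-1,g)$, where now $g:=n-\gamma>0$. For $q\geq 0$, the volume of $\sO_M(k-1,q)$ is
\[
\binom{n+k-2}{k-2}(k-1)^{k-2}\bigl(q^n+nq^{n-1}\bigr),
\]
which vanishes at $q=0$. The field $\C(M_0)$ is generated by the ratios of the $y_jz_j$ with $j<k$, and these do not involve $z_n$. So $v_{\{n\}}$ is the order along the prime divisor $H_{z_n}$. Therefore
\[
a'=1-\frac{\int_0^g(q^n+nq^{n-1})\,dq}{g^n+ng^{n-1}}
=\frac{\gamma}{n+1}+\frac{n}{(n+1)(g+n)}.
\]
This proves \eqref{linear1}. By \eqref{sum_eqn},
\[
(n+1)a=\gamma-\frac{n+1-k}{k}\cdot\frac{n}{g+n}>\gamma-\frac{n-1}{2}.
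\]
So $a>0$ if $\gamma\geq(n+1)/2$.

\medskip
\noindent\underline{\textbf{Step 3}}\\
It remains to treat horizontal valuations for type (C). We have
\[
M_0=\{y_0+\dots+y_{k-1}=0\}\simeq\pr^{k-2},
\]
so we may assume that $k\geq 3$. Let $v=v_{\mu,0}$ with $\mu$ divisorial, and put $A:=A_M(v)=A_{M_0}(\mu)$. The $k$ hyperplanes $\{y_j=0\}\subset M_0$ have normal crossings, and $\pr^{k-2}$ is K-semistable. Hence
\begin{equation}\label{fiber_eqn}
\sum_{j<k}\mu(y_j)\leq A,\qquad S_{\sO(1)}(\mu)\leq\frac{A}{k-1}.
\end{equation}

For sufficiently divisible $l$, the space $R_l:=H^0(M,lL)$ is the part of bidegree $((k-1)l,gl)$ in $\C[y,z]/(\sum_{j<k}y_jz_j)$. The weight of $y_j$ is opposite to that of $z_j$. Every monomial is uniquely a product of a monomial in the $y_jz_j$ and a monomial $y^rz^{r'}$ with $r_jr'_j=0$ for all $j<k$. The weight determines $(r,r')$. So each weight space of $R_l$ is
\[
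y^rz^{r'}\cdot\{\text{forms of degree $e$ in the $y_jz_j$}\},\qquad
e=(k-1)l-\sum_{j<k}r_j.
\]
Restriction to $M_0$ identifies it with $y^r\cdot H^0(M_0,\sO(e))$, and it identifies $v$ with $\mu$.

Let $\rho_l$ be the average of $r_j/l$ over a basis of weight vectors of $R_l$. By symmetry it does not depend on $j$, and the average of $e/l$ is $k-1-k\rho_l$. Fix $\varepsilon>0$. By \eqref{S_eqn} and \eqref{fiber_eqn}, there is a constant $C$ such that, for every $e\geq 0$, the average of $\mu$ over a compatible basis of $H^0(M_0,\sO(e))$ is at most $e(A/(k-1)+\varepsilon)+C$. Thus the average of $v/l$ over a compatible basis of $R_l$ is at most
\[
\rho_lA+(k-1-k\rho_l)\Bigl(\frac{A}{k-1}+\varepsilon\Bigr)+\frac{C}{l}.
\]
Letting $l\to\infty$ and then $\varepsilon\to 0$, we get
\begin{equation}\label{rho_eqn}
S_L(v)\leq\Bigl(1-\frac{\rho}{k-1}\Bigr)A,\qquad\rho:=\liminf_l\rho_l.
\end{equation}

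Finally, fix a rational number $0<\eta<\min\{g,1/4\}$. Multiplication by $y_0^{(k-1-\eta)l}z_n^{(g-\eta)l}$ embeds $H^0(M,\sO(\eta l,\eta l))$ into $R_l$. The image is spanned by weight vectors with
\[
r_0\geq(k-1-2\eta)l\geq l/2.
\]
For large $l$, its dimension is at least a fixed positive fraction of $\dim R_l$. Hence $\rho>0$, and \eqref{rho_eqn} gives $\beta_L(v)>0$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{proof_section}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If $d=1$, then $X$ is one of the models $M$ of \S\ref{linear_section}. Theorem \ref{linear_thm} \eqref{linear1} with $\gamma=0$ gives $\beta_{-K_X}(v_{\{0\}})=a<0$. This proves \eqref{main1}. In Steps 1--3 we assume that $d\geq 2$ and that $X$ is diagonal.

\medskip
\noindent\underline{\textbf{Step 1}}\\
We describe $X$ as a Kummer cover. Identify $\langle x_1^d,\dots,x_N^d\rangle$ with $\C^N$. Let $U\subset U'\subset\C^N$ be the spans of the equations of $Q$ and of $Y$. They have dimensions $m$ and $m+k$.

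Consider $p<N$ diagonal forms of degree $d\geq 2$. By the Jacobian criterion, they define a smooth variety of codimension $p$ if and only if all maximal minors of their $p\times N$ coefficient matrix are nonzero. Indeed, the coordinates $x_i^d$ of a point give a linear relation among the columns, and the Jacobian matrix has the same rank as the set of columns occurring in that relation.

Let $V:=\C^N/U$ and $W:=U'/U$, and let $\ell_i\in V$ be the image of $x_i^d$. Then $\dim V=n+1$ and $\dim W=k$. The smoothness of $Q$ and $Y$ means the following:
\begin{equation}\label{position_eqn}
\begin{gathered}
\text{any $n+1$ of the $\ell_i$ form a basis of $V$,}\\
\text{any $n+1-k$ of the $\ell_i$ form a basis of $V/W$.}
\end{gathered}
\end{equation}

The map $(x_i)\mapsto(x_i^d)$ induces a finite flat Galois morphism $Q\to\pr^n$, where $H^0(\pr^n,\sO(1))=V$. It is branched with index $d$ along the hyperplanes $\{\ell_i=0\}$, and $Y$ is the scheme-theoretic preimage of $\{W=0\}$. Choose a flag with $V_k=W$, and let $M$ be the model of \S\ref{linear_section} of the same type as $X$. Then $X=M\times_{\pr^n}Q$; for type (B) we use that blowing up commutes with flat base change.

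No $\ell_i$ lies in $W$. So the $H_{\ell_i}$ are distinct prime divisors, and $\pi$ is smooth at their generic points. Hence the Galois morphism $\phi\colon X\to M$ satisfies
\[
K_X=\phi^*(K_M+\Delta),\qquad
\Delta:=\Bigl(1-\frac1d\Bigr)\sum_{i=1}^NH_{\ell_i}.
\]
In particular $L=-K_M-\gamma H$ is ample, where
\[
\gamma=N\Bigl(1-\frac1d\Bigr)\geq\frac{n+1}{2}.
\]

\medskip
\noindent\underline{\textbf{Step 2}}\\
We show that $(M,\Delta)$ is K-stable. By Theorem \ref{linear_thm}, we have $0<a<a'$, and the strict form of Theorem \ref{criterion_thm} \eqref{crit1} holds.

Let $0\neq\Lambda\subsetneq V$ be a subspace, and let $q$ be the number of the $\ell_i$ lying in $\Lambda$. Let $p'$ be the dimension of the image of $\Lambda$ in $V/W$. Then
\[
\alpha(\Lambda)=a\dim\Lambda+(a'-a)p'.
\]
If $q=0$, then $c(\Lambda)=0<\alpha(\Lambda)$. Assume that $q>0$. By \eqref{position_eqn}, we have $q\leq\dim\Lambda\leq n$ and $p'\geq\min\{q,n+1-k\}$. So $\alpha(\Lambda)\geq\psi(q)$, where
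\[
\psi(t):=at+(a'-a)\min\{t,\,n+1-k\}.
\]
The function $\psi$ is concave and not linear on $[0,n+1]$. Moreover $\psi(0)=0$, and $\psi(n+1)=\gamma$ by \eqref{sum_eqn}. Therefore
\[
\alpha(\Lambda)\geq\psi(q)>\frac{q\gamma}{n+1}\geq q\Bigl(1-\frac1d\Bigr)=c(\Lambda).
\]
By Theorem \ref{criterion_thm}, the pair $(M,\Delta)$ is K-stable. By Theorem \ref{known_thm} \eqref{known2}, $X$ is K-polystable.

\medskip
\noindent\underline{\textbf{Step 3}}\\
We show that the identity component $G$ of $\Aut(X)$ is trivial. By Blanchard's lemma \cite[Proposition 4.2.1]{BSU}, the action of $G$ descends to $Q$. It preserves $Y$, which is the locus where the fiber dimension of $X\to Q$ jumps. By \eqref{fano_eqn}, $Q$ is Fano, so $G$ preserves $\sO_Q(1)$. Thus $G$ acts linearly on $\pr^{N-1}$. It preserves the degree $d$ part $U'$ of the ideal of $Y$.

Let $\theta=\sum_{i,j}\theta_{ij}x_j\,\partial/\partial x_i$ be a vector field preserving $U'$. Apply it to $\sum_i\lambda_ix_i^d\in U'$, and take $i\neq j$. The coefficient of $x_i^{d-1}x_j$ gives
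\[
\theta_{ij}\lambda_i=0\ \text{ if } d\geq 3,\qquad
\theta_{ij}\lambda_i+\theta_{ji}\lambda_j=0\ \text{ if } d=2.
\]
All Pl\"ucker coordinates of $U'$ are nonzero, and $2\leq\dim U'<N$. So $\lambda_i$ and $\lambda_j$ are independent linear functions on $U'$, and $\theta$ is diagonal. All Pl\"ucker coordinates must then have the same weight under $\theta$. Hence $\theta$ is scalar, and $G$ acts trivially on $Q$.

For type (B) this shows that $G$ is trivial. For type (C), the morphism $X\to\pr^{k-1}$ has connected fibers, so $G$ also acts on $\pr^{k-1}$. It preserves the hyperplane $\{\sum_jy_jf_j(x)=0\}$ for each $x\in Q\setminus Y$. Every hyperplane arises in this way, because $Q\to\pr^n$ is surjective. So $G$ is trivial again.

Thus $X$ has no divisorial valuations of product type. Being K-polystable, it is K-stable. This proves \eqref{main2}.

\medskip
\noindent\underline{\textbf{Step 4}}\\
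The tuples $(g_i,f_j)$ for which $Q$ and $Y$ are smooth of the expected dimensions form an open subset of an affine space. Over it, the varieties $X$ form a smooth family of Fano manifolds. By the criterion in Step 1, this family contains diagonal members: one can take the rows of a Vandermonde matrix as coefficients. So \eqref{main3} follows from \eqref{main2} and Theorem \ref{known_thm} \eqref{known3}. The last assertion follows from \cite{CDS, Tian}.
\end{proof}

\end{document}
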